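\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\oL}{\mathrm{L}}
\newcommand{\oM}{\mathrm{M}}
\newcommand{\oR}{\mathrm{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vel}{\mathfrak{y}}
\newcommand{\tvel}{\widetilde{\mathfrak{y}}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\ty}{\widetilde{y}}
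\newcommand{\jm}{\mathfrak{p}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Sig}{Sig}

\title{Expected Signature Kernels by Wiener--Hopf Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friz and Hager [arXiv:2509.07893] showed that an infinite-dimensional
Goursat-type system is well posed and that its scalar unknown is the expected
signature kernel of two inhomogeneous L\'evy rough paths. We give a short,
self-contained proof under the same hypotheses. Once the three unknowns are
assembled into a Toeplitz operator $Z$ on the tensor algebra, the system is
equivalent to the single equation $(1-\II)(1-\JJ)Z=1$, where $\II$ and $\JJ$
are commuting one-parameter Volterra operators. Inverting the two factors gives
existence, uniqueness and the solution formula at once, with no two-parameter
estimate. It also gives the a priori bound with its optimal constant.
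\end{abstract}

\maketitle

\section{Introduction}

Kernel methods compare probability laws through inner products of their mean
embeddings. On path space the signature is a natural feature map
\cite{KO19,CO22}. The mean embedding of a process is then its expected
signature, and the quantity to be computed for two processes $\gamma$ and
$\widetilde\gamma$ is the \emph{expected signature kernel}
\begin{equation}\label{eq:kernel}
\big\langle \E[\Sig(\gamma)_{0,s}],\,
\E[\Sig(\widetilde\gamma)_{0,t}]\big\rangle .
\end{equation}

For deterministic differentiable paths, \eqref{eq:kernel} solves a scalar
Goursat problem \cite{SCFLY21}. For smooth rough paths, Lemercier, Lyons and
Salvi \cite{LLS26} found that the equation closes after two tensor-valued
unknowns are added, and proved uniqueness for the step-two system with bounded
coefficients. Cass, Crisan, Iannucci and Turner \cite{CCIT26} recover the system
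for smooth rough paths, with a uniqueness statement, from a theory of
two-parameter rough differential equations. In these works the coefficients have
finitely many tensor levels.

Friz and Hager \cite[Theorem~3.6]{FH} treat inhomogeneous L\'evy processes,
whose jumps produce infinitely many levels. Their proof has two separate halves.
Existence is obtained, following \cite{LLS26}, by splitting a double series over
tensor levels into three parts. Uniqueness rests on an a priori estimate
\cite[Lemma~C.1]{FH}, which combines two applications of Gr\"onwall's inequality
with a two-parameter comparison principle involving a Bessel function.

The present note replaces both halves by one algebraic observation. We regard
the unknowns $(u,\phi,\tphi)$ as the diagonal and the two triangular parts of an
operator $Z$ on the tensor algebra. Let $\II$ and $\JJ$ be the operators that
multiply $Z$ on the right and on the left by the respective coefficient and
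integrate in the respective time variable. The two tensor-valued equations turn
out to say that $(1-\II)(1-\JJ)Z$ is both lower and upper triangular, hence a
scalar, and the remaining equation says that this scalar is $1$. Thus the system
is equivalent to
\[
(1-\II)(1-\JJ)Z=1 ,
\]
see Proposition~\ref{prop:factor}. Each factor is a linear ordinary differential
equation in integral form and is inverted by its Neumann series. This yields
Theorem~\ref{thm:main}, which contains \cite[Theorem~3.6]{FH} and also removes
the Bessel factor from the a priori estimate.

The tools are classical. Lemma~\ref{lem:order} is the normal ordering rule for
the Cuntz--Toeplitz relations \cite{Cun77,Eva80}, and is an operator form of the
adjoint identity used in \cite{LLS26} and \cite[Proposition~A.5]{FH}. The
operators $Z$ are multi-Toeplitz in the sense of Popescu \cite{Pop95}. Showing
that an element is constant because it lies in two opposite one-sided subspaces
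is the basic step of the Wiener--Hopf method, cf.\ \cite{Kre58}. What we add is
that the Goursat system factorizes in this way. The formula for the expected
signature is due to \cite{FS17,FHT22}; we include a direct proof, so that only
textbook stochastic calculus is taken for granted.

\medskip
\noindent\textbf{Section outline.}
Section~\ref{sec:prelim} fixes notation and proves the normal ordering rule.
Section~\ref{sec:main} computes the expected signature, factorizes the system
and deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Summable tensor series}

Let $V=\R^d$ and let $\TT=\prod_{n\ge0}V^{\otimes n}$ be the algebra of formal
series $x=\sum_w x^we_w$ indexed by the words $w$ in $\{1,\dots,d\}$. We write
$xy$ for $x\otimes y$, so that $e_pe_q=e_{pq}$ and $e_\varnothing=1$. The series
with $x^\varnothing=0$ form the ideal $\TT_0$. With $x^{(n)}$ the $n$th level of
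$x$ and $|\cdot|$ the Euclidean norm on $V^{\otimes n}$, put
\[
\|x\|_1=\sum_{n\ge0}|x^{(n)}|,\qquad
\TT^1=\{x\in\TT:\|x\|_1<\infty\},\qquad \TT^1_0=\TT^1\cap\TT_0 .
\]
Since $|xy|=|x||y|$ for homogeneous tensors, $\TT^1$ is a Banach algebra. The
$e_w$ span a dense subspace, and the pairing $\langle x,y\rangle=\sum_wx^wy^w$
satisfies $|\langle x,y\rangle|\le\|x\|_1\|y\|_1$.

\subsection{Adjoint multiplication and Toeplitz operators}

For $x,z\in\TT^1$ set
\[
\oM_xz=xz,\qquad
\oL_xz=\sum_w\langle z,xe_w\rangle e_w,\qquad
\oR_xz=\sum_w\langle z,e_wx\rangle e_w .
\]
If $x$ and $z$ are homogeneous, then so are $\oL_xz$ and $\oR_xz$, and their
norms are at most $|x||z|$ by the Cauchy--Schwarz inequality. Summing over
levels gives, for $x,y,z\in\TT^1$,
\begin{equation}\label{eq:adjoint}
\|\oL_xz\|_1,\ \|\oR_xz\|_1\le\|x\|_1\|z\|_1,\qquad
\langle\oL_xz,y\rangle=\langle z,xy\rangle=\langle\oR_yz,x\rangle .
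\end{equation}
In particular $\oM_x\oM_y=\oM_{xy}$ and $\oL_y\oL_x=\oL_{xy}$. As in \cite{FH},
a circle removes the scalar part: $\oL^\circ_xz=\oL_xz-\langle x,z\rangle$ and
$\oR^\circ_xz=\oR_xz-\langle x,z\rangle$.

Let $\EE$ be the space of operators on $\TT^1$ of the form
\begin{equation}\label{eq:Z}
Z=u+\oM_\phi+\oL_{\tphi},\qquad
(u,\phi,\tphi)\in\R\times\TT^1_0\times\TT^1_0 .
\end{equation}
The triple is determined by $Z$, because $Z1=u+\phi$ and
$\langle Ze_w,1\rangle=\tphi^w$ for $w\ne\varnothing$. We denote its entries by
$Z_0,Z_+,Z_-$ and make $\EE$ a Banach space with the norm
$\|Z\|_\EE=|u|+\|\phi\|_1+\|\tphi\|_1$. The closed subspaces
\[
\EE^+=\{Z_-=0\}=\{\oM_x:x\in\TT^1\},\qquad
\EE^-=\{Z_+=0\}=\{\oL_x:x\in\TT^1\}
\]
intersect in the scalars.

\begin{lemma}\label{lem:order}
For $x,\tx\in\TT^1$,
\begin{equation}\label{eq:order}
\oL_{\tx}\oM_x=\langle x,\tx\rangle+\oM_{\oL^\circ_{\tx}x}+\oL_{\oL^\circ_x\tx},
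\qquad \|\oL_{\tx}\oM_x\|_\EE\le\|x\|_1\|\tx\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Both sides of the identity are bilinear and bounded in operator norm, so we may
take $x=e_p$ and $\tx=e_q$. The operator $\oM_{e_p}$ prepends $p$ to a word. The
operator $\oL_{e_q}$ deletes the prefix $q$, and returns $0$ if that prefix is
absent. Hence both sides equal $\oM_{e_w}$ if $p=qw$, equal $\oL_{e_w}$ if
$q=pw$, and vanish if neither word is a prefix of the other. For homogeneous
$x,\tx$, at most one of the three terms is nonzero, and its norm is at most
$|x||\tx|$. The bound follows by summing over levels.
\end{proof}

\subsection{Free developments}

We call a coordinatewise measurable map $\vel:[0,\infty)\to\TT_0$ a
\emph{velocity} if $\int_0^t\|\vel(r)\|_1\dd r<\infty$ for all $t$. After a
change on a null set, $\vel$ is the pointwise limit in $\TT^1$ of its
truncations, so it is locally Bochner integrable in $\TT^1_0$. Its \emph{free
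development} is the coordinatewise solution $\mu:[0,\infty)\to\TT$ of
\begin{equation}\label{eq:free}
\mu(t)=1+\int_0^t\mu(r)\vel(r)\dd r .
\end{equation}
There is exactly one solution, since \eqref{eq:free} expresses each coordinate
through the coordinates of shorter words.

\subsection{Inhomogeneous L\'evy processes and their signatures}

Let $\mathfrak g^N(V)\subset\TT_0$ be the space of Lie polynomials of degree at
most $N$, with a basis $(\mathfrak u_i)$ and the norm $|x|=\max_n|x^{(n)}|$.
Then $|x|\le\|x\|_1\le N|x|$. Put $h(x)=x\ind_{|x|\le1}$. We write
$\gamma\sim\mathscr L^N(b,a,K)$ if $\gamma$ is a $\mathfrak g^N(V)$-valued
semimartingale with $\gamma_0=0$ whose characteristics relative to $h$ are
deterministic and of the form
\[
\int_0^\cdot b(r)\dd r,\qquad \int_0^\cdot a^{ij}(r)\dd r,\qquad
\nu(\mathrm dr,\mathrm dx)=K_r(\mathrm dx)\dd r .
\]
Here $b$ and the $a^{ij}$ are locally integrable, $|x|^2\wedge1$ is
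$\nu$-integrable over bounded time intervals, and
$a=\sum_{i,j}a^{ij}\mathfrak u_i\mathfrak u_j\in\TT_0$. These are the processes
with independent increments considered in \cite{FH}; see
\cite[Section~II.4.c]{JS03}. The signature $S=\Sig(\gamma)_{0,\cdot}$ is the
Marcus development of $\gamma$, that is, the coordinatewise solution of the
It\^o equation
\begin{equation}\label{eq:sig}
S_t=1+\int_0^tS_{r-}\dd\Gamma_r,\qquad
\Gamma_t=\gamma_t+\frac12\int_0^ta(r)\dd r
+\sum_{0<r\le t}\big(e^{\Delta\gamma_r}-1-\Delta\gamma_r\big),
\end{equation}
where $e^x$ is the exponential in $\TT$.

Let $\jm$ be the jump measure of $\gamma$, and let $*$ denote integration over
$[0,t]\times\mathfrak g^N(V)$. We use the canonical representation
\cite[II.2.34]{JS03}
\begin{equation}\label{eq:canonical}
\gamma=\int_0^\cdot b(r)\dd r+\gamma^c+h*(\jm-\nu)+(x-h)*\jm ,
\end{equation}
in which $\gamma^c$ is a continuous martingale with brackets
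$\int_0^\cdot a^{ij}(r)\dd r$. We also use two facts about a real measurable
function $f$ of $x$ \cite[II.1.28 and II.1.33]{JS03}. If $|f|*\nu$ is finite,
then $f*(\jm-\nu)=f*\jm-f*\nu$. If $f^2*\nu$ is finite, then $f*(\jm-\nu)$ is a
purely discontinuous $L^2$-martingale with predictable bracket $f^2*\nu$.

\section{Expected signature kernels by factorization}\label{sec:main}

We first reduce the probabilistic statement to one about free developments. The
system is then solved for an arbitrary pair of velocities.

\subsection{Expected signatures under an exponential moment condition}

The formula below is from \cite{FS17} in the homogeneous case and from
\cite{FHT22} in general. The integrability statement is the case $\lambda=1$ of
\cite[Theorem~3.3]{FH}, and we use the same bound for it.

\begin{proposition}\label{prop:esig}
Let $\gamma\sim\mathscr L^N(b,a,K)$ satisfy
\begin{equation}\label{eq:moment}
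\int_0^t\int_{|x|>1}\big(e^{\|x\|_1}-1\big)K_r(\mathrm dx)\dd r<\infty,
\qquad t\ge0 .
\end{equation}
Then the \emph{characteristic velocity}
\begin{equation}\label{eq:velocity}
\vel(t)=b(t)+\tfrac12a(t)+\int\big(e^x-1-h(x)\big)K_t(\mathrm dx)
\end{equation}
is a velocity, and $t\mapsto\E[\Sig(\gamma)_{0,t}]$ exists coordinatewise and is
its free development.
\end{proposition}

\begin{proof}
Let $F(x)=|x|^2$ for $|x|\le1$ and $F(x)=e^{\|x\|_1}-1$ for $|x|>1$, so that
$F*\nu$ is finite. There are constants $c$ and $c_w$ with
\[
\|e^x-1-h(x)\|_1\le cF(x),\qquad \big|(e^x-1)^w\big|^2\le c_wF(x).
\]
The first bound follows from the exponential series in $\TT^1$. The second holds
because the coordinate $(e^x-1)^w$ is a polynomial in $x$ without constant term.
By the first bound, $\vel$ is a velocity and \eqref{eq:canonical} gives
\[
\Gamma=\int_0^\cdot\vel(r)\dd r+m,\qquad m=\gamma^c+(e^x-1)*(\jm-\nu).
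\]
By the second, each coordinate of $m$ is an $L^2$-martingale with deterministic
predictable bracket. Now \eqref{eq:sig} reads $S^\varnothing=1$ and, for
$w\ne\varnothing$,
\[
S^w_t=\sum_{pq=w,\ q\neq\varnothing}
\Big(\int_0^tS^p_{r-}\,\vel^q(r)\dd r+\int_0^tS^p_{r-}\dd m^q_r\Big).
\]
Suppose that $S^p$ is bounded in $L^2$ on bounded time intervals for all words
$p$ shorter than $w$. By Fatou's lemma, so are its left limits. Minkowski's
inequality and the It\^o isometry then give the same property for $S^w$, and
show that the stochastic integrals are martingales. By induction this holds for
every $w$. Taking expectations, and using that each path has only countably many
jumps, we find that $\E[S_t]$ solves \eqref{eq:free}.
\end{proof}

\subsection{Factorization of the infinite-dimensional system}

Fix two velocities $\vel,\tvel$ with free developments $\mu,\tmu$, and put
$C_s=\int_0^s\|\vel(r)\|_1\dd r$ and
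$\widetilde C_t=\int_0^t\|\tvel(v)\|_1\dd v$. For a continuous function
$g:[0,\infty)^2\to\R$, consider the system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
u(s,t)&=g(s,t)+\int_0^s\!\!\int_0^t\Big\{u(r,v)\langle\vel(r),\tvel(v)\rangle
+\big\langle\phi(r,v),\oR^\circ_{\vel(r)}\tvel(v)\big\rangle\\
&\hspace{14em}
+\big\langle\tphi(r,v),\oR^\circ_{\tvel(v)}\vel(r)\big\rangle\Big\}\dd v\dd r,\\
\phi(s,t)&=\int_0^s\Big\{u(r,t)\vel(r)+\phi(r,t)\vel(r)
+\oL^\circ_{\tphi(r,t)}\vel(r)\Big\}\dd r,\\
\tphi(s,t)&=\int_0^t\Big\{u(s,v)\tvel(v)+\tphi(s,v)\tvel(v)
+\oL^\circ_{\phi(s,v)}\tvel(v)\Big\}\dd v .
\end{aligned}
\right.
\end{equation}
The system of \cite{FH} is the case $g\equiv1$. The general case takes no extra
work.

The three integrands are components of operator products. Indeed, for $Z$ as in
\eqref{eq:Z} and $y,\ty\in\TT^1_0$,
\[
Z\oM_y=\oM_{(u+\phi)y}+\oL_{\tphi}\oM_y,\qquad
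\oL_{\ty}Z=\oL_{(u+\tphi)\ty}+\oL_{\ty}\oM_\phi,\qquad
\oL_{\ty}Z\oM_y=\oL_{\ty}\oM_{(u+\phi)y}+\oL_{\tphi\ty}\oM_y .
\]
By Lemma~\ref{lem:order} these operators lie in $\EE$, with
$\|Z\oM_y\|_\EE\le\|Z\|_\EE\|y\|_1$ and
$\|\oL_{\ty}Z\|_\EE\le\|Z\|_\EE\|\ty\|_1$, and
\begin{equation}\label{eq:components}
\begin{aligned}
(\oL_{\ty}Z\oM_y)_0&=u\langle y,\ty\rangle
+\langle\phi,\oR^\circ_y\ty\rangle+\langle\tphi,\oR^\circ_{\ty}y\rangle,\\
(Z\oM_y)_+&=uy+\phi y+\oL^\circ_{\tphi}y,\\
(\oL_{\ty}Z)_-&=u\ty+\tphi\ty+\oL^\circ_\phi\ty .
\end{aligned}
\end{equation}
In the first line we also used \eqref{eq:adjoint} and $\phi,\tphi\in\TT_0$.

Let $\CC$ and $\CC^\pm$ be the spaces of continuous maps from $[0,\infty)^2$ to
$\EE$ and $\EE^\pm$. By dominated convergence, the Bochner integrals
\[
(\II Z)(s,t)=\int_0^sZ(r,t)\,\oM_{\vel(r)}\dd r,\qquad
(\JJ Z)(s,t)=\int_0^t\oL_{\tvel(v)}\,Z(s,v)\dd v
\]
define linear maps $\II,\JJ:\CC\to\CC$. They have three elementary properties.

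\begin{enumerate}
\item[(a)] \emph{$\II$ and $\JJ$ commute.} By Fubini's theorem, both products
send $Z$ to
$\int_0^s\int_0^t\oL_{\tvel(v)}Z(r,v)\oM_{\vel(r)}\dd v\dd r$.

\item[(b)] \emph{$1-\II$ and $1-\JJ$ are bijections of $\CC$.} Induction on $k$
gives
\begin{equation}\label{eq:neumann}
\|(\II^kZ)(s,t)\|_\EE\le\frac{C_s^k}{k!}\,\sup_{r\le s}\|Z(r,t)\|_\EE .
\end{equation}
Hence $\sum_k\II^kZ$ converges locally uniformly, and $\sum_k\II^k$ inverts
$1-\II$. The same holds for $\JJ$, with $\widetilde C_t$ and the supremum taken
in the second variable.

\item[(c)] \emph{$1-\II$ and its inverse preserve $\CC^+$ and do not change the
scalar part of its elements; likewise $1-\JJ$ and its inverse on $\CC^-$.} This
holds because $\oM_x\oM_y=\oM_{xy}$, $\oL_y\oL_x=\oL_{xy}$, and $xy\in\TT_0$
whenever $y\in\TT_0$.
\end{enumerate}

\begin{proposition}\label{prop:factor}
A continuous map
$(u,\phi,\tphi):[0,\infty)^2\to\R\times\TT^1_0\times\TT^1_0$ solves
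\eqref{eq:system} if and only if $Z=u+\oM_\phi+\oL_{\tphi}$ satisfies
\begin{equation}\label{eq:factor}
(1-\II)(1-\JJ)Z=g .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:components}, the three equations of \eqref{eq:system} are, in
order,
\[
(Z-\II\JJ Z)_0=g,\qquad (1-\II)Z\in\CC^-,\qquad (1-\JJ)Z\in\CC^+ .
\]
Put $Y=(1-\II)(1-\JJ)Z=(1-\JJ)(1-\II)Z$. By (c), the second equation is
equivalent to $Y\in\CC^-$ and the third to $Y\in\CC^+$. Together they say
exactly that $Y$ is scalar. In that case, again by (c), both $(1-\II)Z$ and
$(1-\JJ)Z$ have scalar part $Y$. Therefore so does
\[
Z-\II\JJ Z=(1-\II)Z+(1-\JJ)Z-Y ,
\]
and the first equation becomes $Y=g$.
\end{proof}

\begin{theorem}\label{thm:main}
For any velocities $\vel,\tvel$ and any continuous $g$, the system
\eqref{eq:system} has a unique continuous solution
$(u,\phi,\tphi):[0,\infty)^2\to\R\times\TT^1_0\times\TT^1_0$, and
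\begin{equation}\label{eq:bound}
|u(s,t)|+\|\phi(s,t)\|_1+\|\tphi(s,t)\|_1
\le e^{C_s+\widetilde C_t}\sup_{[0,s]\times[0,t]}|g| .
\end{equation}
The free developments $\mu,\tmu$ take values in $\TT^1$, and for $g\equiv1$ the
solution is
\begin{equation}\label{eq:solution}
u(s,t)=\langle\mu(s),\tmu(t)\rangle,\qquad
\phi(s,t)=\oL^\circ_{\tmu(t)}\mu(s),\qquad
\tphi(s,t)=\oL^\circ_{\mu(s)}\tmu(t).
\end{equation}
In particular, let $\gamma\sim\mathscr L^N(b,a,K)$ and
$\widetilde\gamma\sim\mathscr L^N(\widetilde b,\widetilde a,\widetilde K)$ both
satisfy \eqref{eq:moment}. If $\vel,\tvel$ are their characteristic velocities
and $g\equiv1$, then
\[
\big\langle\E[\Sig(\gamma)_{0,s}],\,\E[\Sig(\widetilde\gamma)_{0,t}]\big\rangle
=u(s,t),\qquad s,t\ge0 .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:factor} and (b), the one and only continuous solution
is $Z=(1-\JJ)^{-1}(1-\II)^{-1}g$. Summing \eqref{eq:neumann} for each factor
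gives \eqref{eq:bound}.

The function $(1-\II)^{-1}1$ lies in $\CC^+$ and does not depend on $t$. It thus
has the form $\oM_{x(s)}$ for a continuous path $x$ in $\TT^1$, and
$(1-\II)\oM_x=1$ is equation \eqref{eq:free}. Hence $x=\mu$. In the same way
$(1-\JJ)^{-1}1=\oL_{\tmu(t)}$. Since $\oM_{\mu(s)}$ can be taken out of the
integral defining $\JJ$,
\[
(1-\II)(1-\JJ)\big(\oL_{\tmu}\oM_\mu\big)=(1-\II)\oM_\mu=1 .
\]
So $Z(s,t)=\oL_{\tmu(t)}\oM_{\mu(s)}$ when $g\equiv1$, and
Lemma~\ref{lem:order} gives its components \eqref{eq:solution}. The last
assertion follows from Proposition~\ref{prop:esig}.
\end{proof}

\begin{remark}
The estimate \cite[Lemma~C.1]{FH} concerns $g(s,t)=u(s,0)+u(0,t)-u(0,0)$. Its
proof starts from the identity $((1-\II)Z)_0=g$, which also appears above, and
arrives at the constant
$e^{C_s+\widetilde C_t}I_0\big(2(C_s\widetilde C_t)^{1/2}\big)$, where $I_0$ is
the modified Bessel function. By \eqref{eq:bound} the Bessel factor can be
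dropped, and no further improvement of \eqref{eq:bound} is possible. Indeed, for
$\vel=\tvel\equiv e_1$ and $g\equiv1$ we have
\[
Z(s,t)=\sum_{k,n\ge0}\frac{s^kt^n}{k!\,n!}\,\oL_{e_1}^n\oM_{e_1}^k .
\]
Each product is a power of $\oM_{e_1}$ or of $\oL_{e_1}$ and all coefficients
are nonnegative, so $\|Z(s,t)\|_\EE=e^{s+t}$.
\end{remark}

\end{document}
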